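# On regular moving breathers and rogue waves of the defocusing Ablowitz-Ladik equation with large background amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a background of amplitude $Q_o>1$, the breathers of the defocusing Ablowitz-Ladik lattice generically blow up. The stationary Kuznetsov-Ma (KM) breathers are known to escape this for suitable parameters. We extend their regularity conditions to a necessary and sufficient condition for the whole Tajiri-Watanabe family. A moving breather is regular exactly when an explicit phase increment is a rational multiple of $2\pi$ and an explicit inequality holds. Regular breathers exist with every velocity, on every background $Q_o>1$. We then construct bounded solutions in which any number of KM breathers interact with any number of breathers moving in either direction. Finally, we prove that regular rogue waves of every order $N$ exist, and that for large parameters their proportion tends to $(1-1/Q_o)^{N(N+1)/2}$.

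## 1 Introduction

The defocusing Ablowitz-Ladik (AL) lattice [1] is an integrable discretization of the defocusing nonlinear Schrödinger equation. On a background of amplitude $Q_o>1$ it can be written as

$$
i\frac{dQ_n}{d\tau}=(1-|Q_n|^2)(Q_{n+1}+Q_{n-1})+2r^2Q_n,\qquad r=\sqrt{Q_o^2-1},\qquad n\in\mathbb Z,\ \tau\in\mathbb R. \tag{1}
$$

Ohta and Yang [2] showed that this background is modulationally unstable, and constructed rogue waves of all orders. They determined when the first-order wave blows up, and displayed both bounded and exploding waves of second order. Ortiz and Prinari [3] developed the inverse scattering transform for (1) and obtained discrete Tajiri-Watanabe (TW) breathers. Coppini and Santini [4] studied the spatially periodic (Akhmediev) breathers. They found that these are singular on closed curves of the space-time plane, which generically meet a lattice site.

The starting point of this work is the paper by Boadi, Charalampidis, Kevrekidis, Ossi and Prinari [5]. They observed that the TW breather is in general singular, found the conditions under which its stationary (KM) reduction is regular, and gave examples of regular double KM breathers. More recently, Coppini and Prinari [6] obtained regular stationary breathers for $Q_o<1$, and blow-up for the initial-value problem was studied in [7, 8]. To our knowledge, the regularity of moving breathers, and of rogue waves of general order, has not been settled.

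Our goal is to treat both cases. As in [2, 4, 5], the idea is to keep the singular set away from the lattice. A moving breather passes through every site, so this is possible only if its oscillation is locked to its motion. The problem therefore becomes an arithmetic one.

The paper is organized as follows. Section 2 presents the $N$-breather solutions. Section 3 gives the exact regularity condition for a single breather (Theorem 1). Section 4 gives a necessary condition and an existence theorem for multi-breathers (Theorems 2 and 3). Section 5 deals with rogue waves (Theorem 4), and Section 6 lists open questions. The solution formulas are derived in Appendix A, and Appendix B proves an algebraic lemma.

## 2 Breather solutions and discrete spectrum

The substitution $Q_n=Q_og_n/f_n$, with $f_n$ real, solves (1) wherever it is defined, provided that

$$
\begin{aligned}
&Q_o^2|g_n|^2-f_n^2=r^2f_{n+1}f_{n-1},\\
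&i(\dot g_nf_n-g_n\dot f_n)+r^2(g_{n+1}f_{n-1}+g_{n-1}f_{n+1}-2g_nf_n)=0.
\end{aligned} \tag{2}
$$

Let $a=Q_o+r$, so that $1/a=Q_o-r$, and define

$$
\Lambda(p)=\frac{1+2Q_op+p^2}{1-2Q_op+p^2},\quad
\Gamma(p)=\frac{1-2rp-p^2}{1+2rp-p^2},\quad
\sigma(p)=-4irQ_o\left(\frac{ap}{a^2-p^2}+\frac{ap}{1-a^2p^2}\right). \tag{3}
$$

Choose eigenvalues $p_1,\dots,p_N$ with $0<|p_j|<1$, $p_j\ne\pm1/a$ and distinct squares, and norming constants $c_j\ne0$. Write $\Lambda_j=\Lambda(p_j)$, and likewise $\Gamma_j$ and $\sigma_j$. Set

$$
E_j=c_j\Lambda_j^ne^{\sigma_j\tau},\qquad
A_{jk}=\left(\frac{p_j-p_k}{p_j+p_k}\right)^2,\qquad
B_{jk}=\left(\frac{1-p_jp_k^*}{1+p_jp_k^*}\right)^2 .
$$

For subsets $I,J$ of $\{1,\dots,N\}$, let

$$
y_I=\prod_{j\in I}E_j\prod_{\substack{j,k\in I\\ j<k}}A_{jk},\qquad
H_{IJ}=\prod_{j\in I,\,k\in J}B_{jk},\qquad
\Gamma_I=\prod_{j\in I}\Gamma_j .
$$

Note that $H_{II}>0$. The $N$-breather solution of (2) is

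$$
f_n=\sum_{I,J}H_{IJ}\,y_Iy_J^*,\qquad
g_n=\sum_{I,J}H_{IJ}\,y_Iy_J^*\,\frac{\Gamma_I}{\Gamma_J^*}. \tag{4}
$$

Formulas of this type are standard for the AL lattice [9], and we derive (4) in Appendix A.

The link with the uniformization variable $\zeta$ of [3, 5] is $p=(\zeta-ia)/(a\zeta+i)$. It gives $\Lambda=\lambda^2$ and $\sigma=2i\Omega$ in the notation of those papers. If $|p|>1$, one replaces $p$ by $1/p^*$, which conjugates $\Lambda$ and $\sigma$.

We write

$$
\Lambda=e^{\ell+i\phi},\qquad \sigma=s+i\omega .
$$

Then $\ell$ has the sign of $\operatorname{Re}p$. Also, $s$ has the sign of $\operatorname{Im}p$, because $\operatorname{Im}[x/(1-x^2)]=(1+|x|^2)\operatorname{Im}x/|1-x^2|^2$. Real $p$ gives KM breathers and imaginary $p$ gives Akhmediev breathers. All other $p$ give localized breathers with nonzero velocity $v=-s/\ell$.

We call a solution *regular* if no $f_n$ vanishes identically and no $Q_n$ has a pole at a real time.

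**Lemma 1.** *Let $f_n,g_n$ be entire solutions of (2). Suppose that at each real time some $f_n$ is nonzero. Then the solution is regular if and only if $f_n(\tau)\ne0$ for all $n\in\mathbb Z$ and $\tau\in\mathbb R$.*

*Proof.* Sufficiency is clear. If the solution is regular, then $u_n=|Q_n|^2-1=r^2f_{n+1}f_{n-1}/f_n^2$ satisfies the linear equation

$$
\dot u_n=-2\operatorname{Im}[Q_n^*(Q_{n+1}+Q_{n-1})]\,u_n .
$$

Hence $u_n$ is finite and never zero. The orders $o_n$ of vanishing of $f_n$ at a given time therefore satisfy $o_{n+1}+o_{n-1}=2o_n$. A nonnegative affine function on $\mathbb Z$ is constant, so all $o_n$ are zero. ∎

The hypothesis holds for (4) if all $\ell_j\ne0$, since a single term $H_{II}|y_I|^2$ dominates as $n\to\infty$. It also holds if $N=1$ and $\ell=0$, since the mean of $f_n$ over $n$ is then positive.

## 3 Regularity conditions for the Tajiri-Watanabe breathers

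Let $N=1$ and put

$$
\alpha=\frac{1+|p|^2}{1-|p|^2}>1,\qquad E_1=\alpha e^{\xi+i\eta},\qquad \xi=\ell n+s\tau+\xi_o,\qquad \eta=\phi n+\omega\tau+\eta_o .
$$

The real constants $\xi_o,\eta_o$ encode the norming constant. Since $B_{11}=\alpha^{-2}$,

$$
f_n=2e^{\xi}(\cosh\xi+\alpha\cos\eta). \tag{5}
$$

Up to a positive factor, this is the denominator of the TW breather of [3, 5], with the same $\alpha$.

If $p$ is real, then $s=0$ and $\omega\neq0$. The breather is then regular exactly when $|\ell n+\xi_o|>\operatorname{arccosh}\alpha$ for all $n$, which is the condition of [5].

Now let $p$ be non-real, so that $s\ne0$, and define

$$
m=\frac{\omega}{s},\qquad \beta=\phi-m\ell,\qquad \beta_o=\eta_o-m\xi_o .
$$

At the site $n$, the point $(\xi,\eta)$ runs through the whole line $\eta-m\xi=n\beta+\beta_o$. The set where $f\le0$ consists of the oval

$$
|\xi|\le\operatorname{arccosh}\alpha,\qquad |\eta-\pi|\le\arccos(\alpha^{-1}\cosh\xi)
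$$

and its translates by multiples of $2\pi$ in $\eta$.

On this oval, $\eta-m\xi$ fills an interval $[\pi-w,\pi+w]$. Here $w$ is the maximum of $\arccos(\alpha^{-1}\cosh\xi)+|m|\xi$ over $0\le\xi\le\operatorname{arccosh}\alpha$. The derivative of this function,

$$
|m|-\frac{\sinh\xi}{\sqrt{\alpha^2-\cosh^2\xi}},
$$

is decreasing. It vanishes at $\sinh\xi=|m|\chi$, where $\chi$ is given below, and we obtain

$$
w=\arcsin\frac{\chi}{\alpha}+|m|\operatorname{arcsinh}(|m|\chi),\qquad \chi=\sqrt{\frac{\alpha^2-1}{1+m^2}} . \tag{6}
$$

Since $f>0$ for large $|\xi|$, the function $f_n$ has a zero exactly when its line meets an oval. By Lemma 1, the breather is regular if and only if

$$
\operatorname{dist}(n\beta+\beta_o-\pi,\,2\pi\mathbb Z)>w\quad\text{for all }n\in\mathbb Z .
$$

This fails if $\beta/2\pi$ is irrational, because $w>0$. If $\beta/2\pi$ has reduced denominator $q$, there are only $q$ lines modulo $2\pi$. When they miss the ovals, $f_n\ge c(1+|E_1|^2)$ for some $c>0$, and so $g_n/f_n$ is bounded. We have proved the following.

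**Theorem 1.** *A breather with non-real eigenvalue is regular if and only if*

$$
\beta=\frac{2\pi k}{q}\ \text{ with coprime integers } k \text{ and } q\ge1,\qquad
\operatorname{dist}\Big(\beta_o-\pi,\frac{2\pi}{q}\mathbb Z\Big)>w . \tag{7}
$$

*An eigenvalue thus admits a regular breather exactly when $\beta=2\pi k/q$ and $qw<\pi$. A regular breather is bounded and satisfies $Q_{n+q}(\tau-q\ell/s)=Q_n(\tau)$.*

**Corollary.** *For every $Q_o>1$, every $v\ne0$ and every sufficiently large $q$, there is a regular breather with velocity $v$ and $\beta=2\pi/q$. The eigenvalues that admit a regular breather form a set of planar measure zero.*

*Proof.* Let $p=\epsilon e^{i\theta}$ with $0<\theta<\pi$ and $\theta\ne\pi/2$. From (3), $\log\Lambda=4Q_op+O(p^3)$ and $\sigma=-8irQ_o^2p+O(p^3)$. As $\epsilon\to0$, this gives

$$
v\to-2rQ_o\tan\theta,\qquad m\to-\cot\theta,\qquad \beta\sim\frac{4Q_o\epsilon}{\sin\theta},\qquad w\sim\frac{2\epsilon}{\sin\theta}.
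$$

By the implicit function theorem, there is a curve $\theta(\epsilon)$ on which $v$ has the prescribed value. Along it $\beta$ is continuous, positive and tends to zero, so it takes the value $2\pi/q$ for every large $q$. At these points $qw/\pi=2w/\beta\to1/Q_o<1$, and Theorem 1 applies.

For the last claim, note that $\beta$ is real-analytic and nonconstant in each of the half-discs $\pm\operatorname{Im}p>0$. Its level sets therefore have measure zero. ∎

As an example, take $Q_o=\sqrt2$ and $1/p=[\sqrt6(2-i)+3-4i]/5$. Then $\Lambda=(2+\sqrt3)e^{2\pi i/3}$, $\sigma=5$, $\Gamma=-i/2$ and $\alpha=\sqrt{8/3}$. With $\xi_o=\eta_o=0$, formula (4) becomes

$$
Q_n(\tau)=-\sqrt2\;\frac{\sinh\xi+\frac{\alpha}{4}(3\sin\eta+5i\cos\eta)}{\cosh\xi+\alpha\cos\eta},\qquad
\xi=n\operatorname{arccosh}2+5\tau,\quad \eta=\frac{2\pi n}{3}.
$$

On the lattice $\cos\eta\ge-1/2$, so the denominator is at least $1-\sqrt{2/3}$. This breather crosses the entire lattice without blowing up.

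## 4 Regular multi-breather solutions

We first show that the resonance in (7) remains necessary in the presence of other breathers. A subscript $j$ denotes a quantity of Section 3 evaluated at $p_j$.

**Theorem 2.** *Suppose that (4) is regular and that all $\ell_k\ne0$. If $v_j$ is nonzero and differs from all the other velocities, then $\beta_j/2\pi$ is rational, and its reduced denominator $q$ satisfies $qw_j\le\pi$.*

*Proof.* Let $n\to+\infty$ with $\log|E_j|$ bounded. For $k\ne j$ we have $\log|E_k|=n\ell_k(1-v_k/v_j)+O(1)\to\pm\infty$. Let $I$ be the set of $k$ for which the limit is $+\infty$. Then

$$
\frac{f_n}{H_{II}|y_I|^2}=1+\tilde E+\tilde E^*+B_{jj}|\tilde E|^2+o(1),\qquad \tilde E=E_j\prod_{k\in I}A_{jk}B_{jk}.
$$

The leading part is (5), with shifted constants.

If the conclusion fails, there is a $w'<w_j$ such that $\operatorname{dist}(n\beta_j+\beta_o-\pi,2\pi\mathbb Z)\le w'$ for infinitely many $n>0$. The corresponding lines cross the interior of an oval, at a depth bounded from below. Within a fixed range of $\xi$, the leading part then takes values of both signs that stay away from zero. So $f_n$ changes sign for large such $n$, which contradicts Lemma 1. ∎

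Existence is harder, because each collision shifts the phases of the breathers and may itself create a singularity. We control both effects by taking $|\Lambda_j|$ large.

Let $\mu_1,\dots,\mu_N$ be distinct nonzero numbers, each either real or purely imaginary. Call the index $j$ *stationary* in the first case and *moving* in the second, and put $\nu_j=\operatorname{Im}\mu_j$. Assume that

$$
\sum_{k\ \text{stationary}}|\mu_j/\mu_k|\le\frac{\pi}{8}\qquad\text{for every moving } j. \tag{8}
$$

This can be arranged by taking the real $\mu_k$ large. It therefore allows any numbers of stationary, left-moving and right-moving breathers.

**Theorem 3.** *Let $Q_o>1$ and assume (8). For all sufficiently large $R$ there are eigenvalues with $\Lambda_j=R\mu_j(1+o(1))$, and a nonempty open set of norming constants in $\mathbb C^N$, for which the $N$-breather (4) is regular and bounded. The stationary indices are KM breathers. The moving ones have distinct velocities $v_j\sim-r^2\nu_jR/\log R$.*

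*Proof.* Write $L=\log R$. All limits are taken as $R\to\infty$.

*Step 1: the eigenvalues.* The function $\Lambda$ has a simple pole at $p=1/a$. Hence $1/\Lambda$ is a local coordinate there, real for real $p$. If $\Lambda_j=R\mu_j(1+o(1))$, then

$$
\sigma_j=-ir^2\Lambda_j+O(1),\qquad
A_{jk}=\frac{C}{R^2}\Big(\frac1{\mu_j}-\frac1{\mu_k}\Big)^2(1+o(1)),\qquad
B_{jk}\to B_o=\frac{r^2}{Q_o^2}, \tag{9}
$$

with a constant $C>0$.

For stationary $j$, take $\Lambda_j=R\mu_j$. For moving $j$, fix $|\Lambda_j|=R|\mu_j|$ and let $\phi_j$ vary near $\pm\pi/2$, with the sign of $\nu_j$. By (9), $\beta_j=\phi_j+\ell_j\cot\phi_j+O(L/R)$. This has opposite signs at $\phi_j=\pm\pi/2$ and at $\phi_j=\pm(\pi/2+2/\ell_j)$. We can therefore choose $\phi_j$ so that $\beta_j=0$, and then

$$
m_jL=\phi_jL/\ell_j\to\pm\pi/2 .
$$

The formula for the velocities follows from (9).

*Step 2: the norming constants.* Fix real numbers $n_1,\dots,n_N$ such that $1,n_1,\dots,n_N$ are linearly independent over the field $\mathbb Q(\nu_1,\dots,\nu_N)$. Put $|c_j|=e^{-\ell_jn_j}$, and define $X_j=L^{-1}\log|E_j|$ and $T=r^2R\tau/L$. Then

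$$
X_j=(1+o(1))(n-n_j)+\nu_j(1+o(1))\,T, \tag{10}
$$

where the $o(1)$ terms depend only on $R$.

For phases $\vartheta_j\in[-\pi/4,\pi/4]$, let $\arg c_j=\vartheta_j$ if $j$ is stationary, and $\arg c_j=\vartheta_j+m_j\log|c_j|$ if $j$ is moving. In the moving case $\beta_j=0$ gives, for all $n$ and $\tau$,

$$
\arg E_j=\vartheta_j+m_jLX_j \pmod{2\pi}. \tag{11}
$$

It remains to choose the phases. Let

$$
n_*=2N+\max_{\nu_j\ne\nu_k}\Big|n_j-\nu_j\frac{n_j-n_k}{\nu_j-\nu_k}\Big| .
$$

Consider a site $|n|\le n_*$, a pair $j,k$ with $\nu_j\ne\nu_k$, and a set $K$ containing neither index. The ratio $y_{K\cup\{j\}}/y_{K\cup\{k\}}$ has modulus one at exactly one time $\tau_*$. Its argument at that time is $\vartheta_j-\vartheta_k$ plus a number independent of the phases.

We require this argument to be at distance at least $\epsilon$ from $\pi$. The requirement removes a fraction $O(\epsilon)$ of the cube of phases, and the number of such requirements does not depend on $R$. So for a fixed small $\epsilon$, all of them can be met for every large $R$.

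We claim that, for large $R$,

$$
\inf_{n,\tau}\ \frac{f_n(\tau)}{\max_I|y_I|^2}>0. \tag{12}
$$

This implies the theorem. Indeed, $|g_n|$ is at most a constant times $\max_I|y_I|^2$, and (12) survives small changes of the $c_j$.

Suppose that (12) fails along a sequence $R\to\infty$. Pick points $(n,\tau)$ at which the quotient is at most $1/R$. After passing to a subsequence, the following hold:

- the maximizing set $I_o$ is fixed;
- the limits $\hat y_I=\lim y_I/y_{I_o}$ exist;
- the limits $\hat X_j=\lim X_j\in[-\infty,\infty]$ exist.

By (9),

$$
\sum_{I,J}B_o^{|I||J|}\,\hat y_I\hat y_J^*\le0. \tag{13}
$$

*Step 3: at most one tie occurs.* By a *tie* we mean a relation $\hat X_j\in\mathbb Z$, or a relation $\hat X_j=\hat X_k\in\mathbb R$ with $j\ne k$.

If $j$ is stationary and $\hat X_j$ is finite, then $n$ may be taken constant and $\hat X_j=n-n_j$. Hence every tie involves a moving index.

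If two indices with $\nu_j\ne\nu_k$ have finite limits, then (10) shows that $n$ and $T$ are bounded. We may then take $n$ constant and $T\to\hat T$, so that $\hat X_i=n-n_i+\nu_i\hat T$ for all $i$.

Two different ties would put us in this situation. Eliminating $\hat T$ between them would give a nontrivial linear relation among $1,n_1,\dots,n_N$ over $\mathbb Q(\nu_1,\dots,\nu_N)$. So there is at most one tie.

*Step 4: at most two terms dominate.* Call $I$ *dominant* if $\hat y_I\ne0$. By (9),

$$
L^{-1}\log|y_I|=\sum_{j\in I}X_j-|I|(|I|-1)+o(1).
$$

Let $I$ be dominant, with $j\in I$ and $k\notin I$. Comparing $I$ with the sets obtained by removing $j$, adding $k$, or doing both, we find

$$
\hat X_j\ge2|I|-2,\qquad \hat X_k\le2|I|,\qquad \hat X_j\ge\hat X_k .
$$

Now let $I\ne J$ both be dominant. If $J\subset I$, these inequalities force $I=J\cup\{j\}$ and $\hat X_j=2|J|$. If neither set contains the other, they force $\hat X_j=\hat X_k\in[0,2N]$ for all $j\in I\setminus J$ and $k\in J\setminus I$.

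In either case, the symmetric difference of $I$ and $J$ consists of the indices of the unique tie. Hence there are at most two dominant sets.

*Step 5: the sum in (13) is positive.* This is clear if there is only one dominant set.

Suppose that the dominant sets are $J$ and $J\cup\{j\}$, and put $e=|J|$. Then $j$ is moving and $\hat X_j=2e$. Let $u=\hat y_{J\cup\{j\}}/\hat y_J$. Since $\mu_j^{-2}<0$, equations (9) and (11) give, modulo $2\pi$,

$$
\arg u=\lim\vartheta_j\pm\pi e+\sum_{k\in J}\big[\pi+2\arg(1-\mu_j/\mu_k)\big]
=\lim\vartheta_j+\sum_{k\in J}2\arg(1-\mu_j/\mu_k).
$$

Here we have passed to a subsequence on which $\vartheta_j$ converges. A moving $k$ contributes zero modulo $2\pi$, and a stationary $k$ contributes at most $2|\mu_j/\mu_k|$ in absolute value. By (8), $|\arg u|\le\pi/2$. The sum in (13) is therefore

$$
|\hat y_J|^2\Big(B_o^{e^2}+2B_o^{e(e+1)}\operatorname{Re}u+B_o^{(e+1)^2}|u|^2\Big)>0 .
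$$

Finally, suppose that the dominant sets are $I=K\cup\{j\}$ and $J=K\cup\{k\}$. Then $\nu_j\ne\nu_k$, and Steps 3 and 4 give $|n|\le n_*$. The sum equals $B_o^{|I|^2}|\hat y_I+\hat y_J|^2$.

If it vanished, then $y_I/y_J\to-1$, and hence $(s_j-s_k)(\tau-\tau_*)\to0$. By (9), the quotient $(\omega_j-\omega_k)/(s_j-s_k)$ is bounded. So $y_I/y_J$ would also tend to $-1$ at the time $\tau_*$, which was excluded in Step 2.

Thus (13) is impossible, and (12) holds. ∎

## 5 Regular rogue waves of arbitrary order

Rogue waves arise from (4) when all $p_j\to0$. They were first obtained in [2], as Gram determinants. The following form is more convenient here.

Given $z_1,z_3,\dots,z_{2N-1}\in\mathbb C$, define $x_k$, $\gamma_k$ (for odd $k$) and $h_k$ by

$$
\Theta(p)=\tfrac12\big[n\log\Lambda(p)+\tau\sigma(p)\big]+\sum_kz_kp^k=\sum_kx_kp^k,
$$

$$
\tfrac12\log\Gamma(p)=\sum_k\gamma_kp^k,\qquad e^{\Theta(p)}=\sum_{k\ge0}h_kp^k,
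$$

with $h_k=0$ for $k<0$. In particular,

$$
x_1=2Q_on-4irQ_o^2\tau+z_1 . \tag{14}
$$

Let $\delta=(N,N-1,\dots,1)$ and $d=N(N+1)/2$. For a partition $Y\subset\delta$, let

$$
S_Y(x)=\det\big(h_{\delta_i-Y_j-i+j}\big)_{i,j=1}^N
$$

be the skew Schur polynomial of shape $\delta/Y$. It is homogeneous of degree $d-|Y|$ when $x_k$ has weight $k$, and $S_{(1)}=\partial S_\emptyset/\partial x_1$. Appendix A shows that

$$
f_n=\sum_{Y\subset\delta}(-1)^{|Y|}|S_Y(x)|^2,\qquad
g_n=\sum_{Y\subset\delta}(-1)^{|Y|}S_Y(x+\gamma)\,S_Y(x-\gamma)^* \tag{15}
$$

solve (2).

We have $S_\emptyset=C_oP_N(x_1;x_3,\dots,x_{2N-1})$, where $C_o>0$ and $P_N$ is the monic Adler-Moser polynomial of degree $d$ in $x_1$ [10]. By (14), every $x_k$ is $O(1+|x_1|)$. Hence both $f_n$ and $g_n$ equal $C_o^2|x_1|^{2d}(1+o(1))$ as $|n|+|\tau|\to\infty$. So $Q_n\to Q_o$ in all directions, Lemma 1 applies, and every regular rogue wave is bounded.

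For $N=1$ we have $f_n=|x_1|^2-1$. This wave is regular exactly when its center is more than $1/(2Q_o)$ away from every site, as found in [2].

For $N\ge2$ we take

$$
z_1\in[0,2Q_o],\qquad z_k=M^k\hat z_k\quad(k\ge3),\qquad M\to\infty .
$$

An imaginary part of $z_1$ can be removed by a time shift, and the interval $[0,2Q_o]$ corresponds to one lattice spacing. In such a regime, Yang and Yang [11] showed that rogue waves of the nonlinear Schrödinger equation split into first-order peaks located at the roots of $P_N$. Part (i) below is a uniform lattice version of their result.

**Theorem 4.** *Let $Q_o>1$ and $N\ge2$.*

*(i) Suppose that $P_N(Z;\hat z)$ has simple roots $Z_1,\dots,Z_d$, and put $n_i=(M\operatorname{Re}Z_i-z_1)/(2Q_o)$. Let $\epsilon>0$, and let $M$ be sufficiently large in terms of $\hat z$ and $\epsilon$. If $\operatorname{dist}(n_i,\mathbb Z)\ge(1+\epsilon)/(2Q_o)$ for all $i$, the rogue wave (15) is regular. If $\operatorname{dist}(n_i,\mathbb Z)\le(1-\epsilon)/(2Q_o)$ for some $i$, it blows up.*

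*(ii) Let $(z_1,\hat z)$ be uniformly distributed in $[0,2Q_o]\times U$, where $U\subset\mathbb C^{N-1}$ is any nonempty bounded open set. Then*

$$
\lim_{M\to\infty}\operatorname{Prob}(\text{the rogue wave is regular})=\Big(1-\frac1{Q_o}\Big)^{N(N+1)/2}. \tag{16}
$$

*In particular, regular rogue waves of every order exist on every background $Q_o>1$.*

*Proof.* (i) Put $x_1=MZ$ and $\langle Z\rangle=1+|Z|$, and write $P=P_N(\,\cdot\,;\hat z)$. By (14), $|n|+|\tau|=O(M\langle Z\rangle)$. Hence $x_k/M^k=\hat z_k+O(M^{-2}\langle Z\rangle)$ for $k\ge3$. Homogeneity gives, uniformly in $n$ and $\tau$,

$$
\begin{aligned}
S_\emptyset&=C_oM^d\big[P(Z)+O(M^{-2}\langle Z\rangle^d)\big],\\
S_{(1)}&=C_oM^{d-1}\big[P'(Z)+O(M^{-2}\langle Z\rangle^d)\big],\\
S_Y&=O\big(M^{d-|Y|}\langle Z\rangle^d\big).
\end{aligned}
$$

Suppose first that $|x_1-MZ_i|\ge D$ for all $i$, with $M\ge D$. Since the roots are simple, $|P(Z)|\ge c(D/M)\langle Z\rangle^d$, with $c>0$ independent of $D$. For a large fixed $D$, the term $|S_\emptyset|^2$ then exceeds all the others together, and $f_n>0$.

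Otherwise $x_1=MZ_i+\varsigma$ for some $i$, with $|\varsigma|\le D$, and

$$
f_n=C_o^2M^{2d-2}|P'(Z_i)|^2\big(|\varsigma|^2-1+O(1/M)\big).
$$

Here $\operatorname{Re}\varsigma=2Q_o(n-n_i)$, while $\operatorname{Im}\varsigma$ runs through $\mathbb R$ as $\tau$ does. Both claims follow from Lemma 1. The constants are locally uniform in $\hat z$.

(ii) The discriminant of $P_N$ does not vanish identically (see Appendix B). Up to a null set, $U$ is therefore a countable union of disjoint balls on which the $Z_i$ are distinct and holomorphic. It suffices to treat one such ball.

We show that $(n_1,\dots,n_d)$ becomes equidistributed modulo $\mathbb Z^d$. Let $k\in\mathbb Z^d\setminus\{0\}$, and consider the mean of $\exp(2\pi i\sum_jk_jn_j)$.

If $\sum_jk_j\ne0$, averaging over $z_1$ gives zero. If $\sum_jk_j=0$, the $k_j$ are not all equal, and Lemma 2 in Appendix B shows that $\sum_jk_jZ_j$ is a nonconstant holomorphic function. Its real part has nonzero gradient almost everywhere, and hence an absolutely continuous distribution. By the Riemann-Lebesgue lemma, the mean tends to zero.

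Weyl's criterion now gives equidistribution. By (i), the lower and upper limits of the probability lie between $(1-(1+\epsilon)/Q_o)^d$ and $(1-(1-\epsilon)/Q_o)^d$ for every small $\epsilon$. Letting $\epsilon\to0$ proves (16). ∎

## 6 Concluding remarks

We have shown that regularity on a large background is not confined to stationary breathers. Theorem 1, together with the KM condition of [5], decides regularity for the whole TW family. Theorems 3 and 4 provide regular multi-breathers and rogue waves of every order, for every $Q_o>1$. Regular moving breathers require an exact resonance of the eigenvalue, whereas regular rogue waves occupy a positive proportion of the large parameters.

Some questions remain. For collisions of moving breathers, Theorem 2 is a necessary condition and Theorem 3 a sufficient one, valid for large $|\Lambda_j|$. We do not have a criterion for arbitrary eigenvalues. Theorem 4 is asymptotic and does not cover rogue waves whose peaks overlap. Finally, we make no claim of stability, since the background is modulationally unstable.

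## Appendix A: Construction of the solutions

**Breathers.** The use of Fay's identity for the AL lattice goes back at least to Vekslerchik [12]. For numbers $\kappa_1,\dots,\kappa_{2N}$, consider the soliton tau function

$$
F=\sum_{I\subset\{1,\dots,2N\}}\ \prod_{j\in I}E_j\prod_{\substack{j,k\in I\\j<k}}\Big(\frac{\kappa_j-\kappa_k}{\kappa_j+\kappa_k}\Big)^2 .
$$

A subscript $u$ means that each $E_j$ is multiplied by $e_u(\kappa_j)$, where $e_u(\kappa)=(u+\kappa)/(u-\kappa)$. Note that $e_{-u}=1/e_u$. We abbreviate $F_{u_iu_j}$ as $F_{ij}$.

The Hirota-Miwa equation [13] states that

$$
(u_1-u_2)F_{12}F_3+(u_2-u_3)F_{23}F_1+(u_3-u_1)F_{31}F_2=0 .
$$

Thus $(u_i-u_j)F_{ij}/(F_iF_j)$ has the form $t_i-t_j$, and Fay's identity follows:

$$
(u_1-u_2)(u_3-u_4)F_{12}F_{34}+(u_1-u_3)(u_4-u_2)F_{13}F_{42}+(u_1-u_4)(u_2-u_3)F_{14}F_{23}=0. \tag{17}
$$

Let $\partial^{u}$ be the derivation with $\partial^uE_j=-2\kappa_jE_j/(u^2-\kappa_j^2)$. Differentiating (17) with respect to $u_4$ at $u_4=u_1$ gives

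$$
(u_1-u_2)(u_1-u_3)\big(F_{13}\,\partial^{u_1}F_{12}-F_{12}\,\partial^{u_1}F_{13}\big)=(u_2-u_3)(F_{11}F_{23}-F_{12}F_{13}). \tag{18}
$$

Put $b=-1/a$, so that $a-b=2Q_o$ and $a+b=2r$. Then $\Lambda=e_a/e_b$ and $\Gamma=e_ae_b$. With $E_j=c_j\Lambda(\kappa_j)^ne^{\sigma(\kappa_j)\tau}$, the definition of $\sigma$ reads

$$
i\partial_\tau=-2rQ_o(a\partial^a-b\partial^b).
$$

Take $\kappa_j=p_j$, $\kappa_{N+j}=1/p_j^*$ and $c_{N+j}=c_j^*$. The map $p\mapsto1/p^*$ sends $\Lambda,\sigma,\Gamma$ to $\Lambda^*,\sigma^*,1/\Gamma^*$. In terms of (4), we therefore have

$$
F=f_n,\quad F_{a,b}=g_n,\quad F_{-a,-b}=g_n^*,\quad F_{\pm a,\mp b}=f_{n\pm1},\quad F_{a,a}=g_{n+1},\quad F_{b,b}=g_{n-1}.
$$

Equation (17) at $(a,b,-a,-b)$ is the first equation in (2). Equation (18) at $(a,b,-a)$ and at $(b,a,-b)$ gives

$$
\begin{aligned}
2Q_oa\,(f_n\partial^ag_n-g_n\partial^af_n)&=r(g_{n+1}f_{n-1}-g_nf_n),\\
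-2Q_ob\,(f_n\partial^bg_n-g_n\partial^bf_n)&=r(g_{n-1}f_{n+1}-g_nf_n).
\end{aligned}
$$

Their sum is the second equation in (2).

**Rogue waves.** Take the $p_j$ small, positive and distinct, and let $\Delta(u)=\prod_{j<k}(u_j-u_k)$. Define

$$
G(\theta,\theta')=\sum_{\varepsilon,\varepsilon'\in\{\pm1\}^N}\Delta(\varepsilon p)\Delta(\varepsilon'p)\prod_{j,k}(1-\varepsilon_j\varepsilon_k'p_jp_k)\prod_j\varepsilon_j\varepsilon_j'\,e^{\varepsilon_j\theta_j+\varepsilon_j'\theta_j'},
$$

where $\varepsilon p=(\varepsilon_1p_1,\dots,\varepsilon_Np_N)$. Let $\theta_j=\Theta(p_j)$ and $\hat\gamma_j=\frac12\log\Gamma_j$.

Divide $G(\theta,\theta^*)$ and $G(\theta+\hat\gamma,\theta^*-\hat\gamma)$ by their common term with all signs negative. The results are $f_n$ and $g_n$ in (4), with

$$
E_j=-e^{2\theta_j}\prod_{k\ne j}\frac{p_k+p_j}{p_k-p_j}\prod_k\frac{1+p_jp_k}{1-p_jp_k}.
$$

The common term is the exponential of a real affine function of $n$ and $\tau$. Such a factor preserves (2), so the two values of $G$ also solve (2).

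Let $Y'$ denote the conjugate of a partition $Y$. The dual Cauchy identity [14] states that

$$
\Delta(u)\Delta(u')\prod_{j,k}(1-u_ju_k')=\sum_Y(-1)^{|Y|}\det\big(u_j^{\,Y_i+N-i}\big)\det\big({u_j'}^{\,Y_i'+N-i}\big),
$$

where $Y$ runs over the partitions in an $N\times N$ box. It gives $G=\sum_Y(-1)^{|Y|}W_Y(\theta)W_{Y'}(\theta')$, with

$$
W_Y(\theta)=\det\big(p_j^{l_i}e^{\theta_j}-(-p_j)^{l_i}e^{-\theta_j}\big),\qquad l_i=Y_i+N-i .
$$

Since $\Theta$ is odd, the entries equal $2\sum_{k\text{ odd}}h_{k-l_i}p_j^k$. As all $p_j\to0$, it follows that $W_Y/\det(2p_j^{2N+1-2i})\to S_Y(x)$. The convergence is locally uniform, together with that of the time derivatives, and the limit is zero unless $Y\subset\delta$.

Finally, $S_{Y'}=S_Y$. Indeed, $\delta'=\delta$, and conjugating a skew shape only changes the signs of the even variables $x_k$ [14], which vanish here. This proves that (15) solves (2).

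## Appendix B: Linear relations among the roots of the Adler-Moser polynomials

We use three known facts about $P_N(Z;x_3,\dots,x_{2N-1})$, with $P_0=1$ and $P_1=Z$. The first two [10] are

$$
P_N'P_{N-2}-P_NP_{N-2}'=(2N-1)P_{N-1}^2,\qquad P_N=P_N^o+e_Nx_{2N-1}P_{N-2}, \tag{19}
$$

where $e_N\ne0$ is real and $P_N^o$ is independent of $x_{2N-1}$.

The third concerns the case in which only $x_3$ is nonzero. The $P_N$ are then rescaled Yablonskii-Vorob'ev polynomials [15]. These have simple roots, and consecutive ones have no common root [16].

By homogeneity $P_N$ has no term in $Z^{d-1}$, so $\sum_iZ_i=0$. We show that this is the only real linear relation among the roots.

**Lemma 2.** *Let $k_1,\dots,k_d$ be real. If $\sum_ik_iZ_i$ is constant on an open set of parameters where the roots are simple, then all the $k_i$ are equal.*

*Proof.* By homogeneity the constant is zero. The relation persists under analytic continuation of the roots. We use induction from $N-2$ to $N$, the cases $N=0,1$ being trivial. Put $q=2N-1$.

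*The monodromy is transitive.* If $P_N$ were reducible, it would have a factor independent of $x_q$ and of positive degree in $Z$. By (19), this factor would divide $P_{N-2}$ and $P_{N-1}^2$, contradicting the third fact. So $P_N$ is irreducible, and the monodromy acts transitively on its roots.

*A coefficient computation.* For odd $k\ge3$, let $b_{N,k}$ be the coefficient of $x_kZ^{d-k}$ in $P_N$. The terms of (19) that are linear in $x_k$ give

$$
(2N-1-k)(b_{N,k}-b_{N-1,k})=(2N-1+k)(b_{N-1,k}-b_{N-2,k}).
$$

Also, $b_{N,k}=0$ for $2N-1<k$, and $b_{N,k}=e_N$ for $2N-1=k$. From that index on, the consecutive differences are nonzero and have a fixed sign. Hence $b_{N,k}\ne b_{N-2,k}$ for $3\le k\le q$.

*The outer roots.* Let $x'=(x_3,\dots,x_{q-2})$ lie in a ball about the origin, and let $x_q$ be large. Write $y^q=-e_Nx_q$ and $\varpi=e^{2\pi i/q}$. The roots solve $P_N^o/P_{N-2}=y^q$. There are $q$ *outer* roots $\mathcal Z(\varpi^jy,x')$, where $\mathcal Z$ is holomorphic and

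$$
\mathcal Z(y,0)=y,\qquad \partial_{x_k}\mathcal Z(y,0)=-\frac{b_{N,k}-b_{N-2,k}}{q}\,y^{1-k}. \tag{20}
$$

The remaining, *inner*, roots tend to those of $P_{N-2}$, which are simple for generic $x'$.

For such $x'$, a large loop in $x_q$ permutes the outer roots cyclically and fixes the inner ones. Subtracting the continued relation from the original one gives

$$
\sum_{j\bmod q}u_j\,\mathcal Z(\varpi^jy,x')=0,
$$

where the $u_j$ are the differences of consecutive outer coefficients. By analyticity, this holds for all $x'$ in the ball.

By (20), $\sum_ju_j\varpi^{jm}=0$ for $m=1$ and for $m=-2,-4,\dots,-(q-3)$. Since the $u_j$ are real, the same holds for the opposite values of $m$. These values cover all nonzero residues modulo $q$, and also $\sum_ju_j=0$. Hence all $u_j$ vanish, and the outer coefficients are equal.

*The inner roots.* Subtracting a multiple of $\sum_iZ_i=0$ leaves a relation among the inner roots. Letting $x_q\to\infty$ and applying the induction hypothesis shows that the inner coefficients are equal as well.

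Every relation is therefore constant on the outer roots and constant on the inner roots. Suppose that the two constants differ for some relation. Its analytic continuations are again relations, so every monodromy permutation either preserves or exchanges the two groups. Transitivity then forces $d=2q$, that is, $N^2-7N+4=0$. This equation has no integer solution. ∎
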